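\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dimH}{\dim_H}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\GapP}{\mathrm{GapP}}
\newcommand{\leP}{\leq_{\mathrm P}}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\boldsymbol a}

\begin{document}
\title[The cost of calculating Hausdorff dimension]{Weighted topological entropy and the cost of calculating Hausdorff dimension}
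\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted topological entropy expresses the Hausdorff dimension of a sofic affine-invariant set as a limit of nested sums. This limit has been evaluated only for special examples. We determine how hard it is to evaluate in general. If the underlying diagonal matrix has at most two distinct eigenvalues, then $n$ digits of the dimension can be calculated in time polynomial in $n$. With three or more, the problem is exactly as hard as the counting class $\sP_1$: the dimension of every sofic set reduces to a function in this class, and every function in the class is equivalent to the dimension of a self-affine set in $\R^3$. In particular, there is a single self-affine set in $\R^3$, with integer data, whose Hausdorff dimension cannot be calculated in polynomial time unless $\mathrm{EXP}=\mathrm{NEXP}$. In $\R^4$ such a set can satisfy the strong separation condition.
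\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-affine sets and sofic sets}

Throughout, $A$ is a $d\times d$ diagonal matrix whose diagonal entries are integers at least $2$. Its distinct eigenvalues are $m_1<m_2<\dots<m_r$. For a non-empty finite set $D\subset\Z^d$, the \textbf{self-affine set}
\[ K(A,D)=\Big\{\sum_{n=1}^\infty A^{-n}e_n \;\Big|\; e_n\in D\Big\}\subset\R^d \]
is the attractor of the maps $x\mapsto A^{-1}(x+e)$, $e\in D$. If $D$ lies in the set of standard digits $D_A=\Z^d\cap A[0,1)^d$, this is a Bedford--McMullen carpet or sponge.

Define $R:D_A^{\mathbb N}\to\R^d/\Z^d$ by $R((e_n)_n)=\sum_n A^{-n}e_n$. Label the edges of a finite directed graph by elements of $D_A$, and let $S\neq\varnothing$ be the set of label sequences of infinite paths. Then $S$ is a \textbf{sofic shift}, and $R(S)$ is a \textbf{sofic set for $A$}. Every set $K(A^k,D)$ has the same dimension as a sofic set for $A$ (Lemma \ref{lem:sofic}).

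\subsection{Background}

Bedford \cite{Bedford} and McMullen \cite{McMullen} found a finite formula for the Hausdorff dimension of a carpet, and Kenyon--Peres \cite{KP1} did the same for sponges. For a planar sofic set, Kenyon--Peres \cite{KP2} obtained the formula
\[ \lim_{N\to\infty}\frac1N\log_{m_1}\sum_{u_1,\dots,u_N}\|M_{u_1}\cdots M_{u_N}\|^{\log m_1/\log m_2} \]
with non-negative integer matrices $M_u$, and evaluated it in several examples. Each further eigenvalue adds one more layer of summation. The resulting nested sums appear in the work of Feng \cite{Feng} and Barral--Feng \cite{BF}. They are the symbolic case of the weighted topological entropy of Feng--Huang \cite{FH}, in the form given by Tsukamoto \cite{Tsukamoto} for two systems and by Alibabaei \cite{A1} for any number of systems.

One purpose of this theory is to calculate dimensions. In \cite{A1} this is done for a sofic set in dimension three whose matrices commute. In \cite{A2} it is done for a number of harder examples, under assumptions involving matrices of rank one. That paper points out that the planar limit is governed by a transfer operator on a finite-dimensional space, and asks for the structure behind the three-dimensional case. For related quantities, transfer operators do lead to rapid algorithms; see Pollicott \cite{Pollicott} for Lyapunov exponents and Morris \cite{Morris} for the affinity dimension. No general method of this kind has been available for sofic sets in dimension three. We will see that there is an obstruction, and we will identify it exactly.

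\subsection{What it means to calculate a number}

A real number $x$ is \textbf{computable in polynomial time} if an algorithm, given $n$, finds a dyadic rational within $2^{-n}$ of $x$ in time polynomial in $n$. These numbers form a real closed field which is stable under $\exp$ and $\log$ \cite{Ko}. Thus the notion includes everything given by an elementary closed formula, such as the dimension of a sponge.

A function $f:\mathbb N\to\Z_{\geq0}$ belongs to $\sP_1$ if $f(n)$ is the number of accepting computations of a nondeterministic polynomial-time Turing machine on the input $1^n$. This is Valiant's class of counting problems whose only input is a size \cite{Valiant}. For example, the number of Hamiltonian graphs on $\{1,\dots,n\}$ with a distinguished Hamiltonian cycle is such a function, and so is the number of tilings of an $n\times n$ square by any fixed set of Wang tiles. We write $\sP_1\subset\FP$ for the statement that each such $f(n)$ can be calculated in time polynomial in $n$. It is believed to be false. It implies $\mathrm{EXP}=\mathrm{NEXP}$ by padding, and further consequences are given in \cite{GOR}.

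We write $x\leP f$ if $x$ is computable in polynomial time by an algorithm which may ask for $f(k)$ at cost $k$. We write $f\leP x$ if $f(n)$ can be calculated in time polynomial in $n$ by an algorithm which may ask, at cost $k$, for an integer multiple of $2^{-k}$ within $2^{-k}$ of $x$. Reductions between two numbers or two functions are defined in the same way. If $x\leP f$ and $f\leP x$, we call $x$ and $f$ \textbf{equivalent}. There is a \textbf{complete} function in $\sP_1$, that is, one to which all the others reduce \cite{Valiant}. A real number equivalent to it is called \textbf{$\sP_1$-complete}.

\subsection{Results and approach}

\begin{theorem}\label{thm:main}
Suppose that $A$ has $r$ distinct eigenvalues.
\begin{enumerate}
\item If $r\leq2$, the Hausdorff dimension of every sofic set for $A$ is computable in polynomial time.
\item For any $r$ and any sofic set $X$ for $A$, there is $f\in\sP_1$ with $\dimH X\leP f$.
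\item If $r\geq3$, then for every $f\in\sP_1$ there are $k\in\mathbb N$ and a finite set $D\subset\Z^d$ such that $\dimH K(A^k,D)$ is equivalent to $f$.
\end{enumerate}
\end{theorem}

In each statement the set is fixed, and the only input is the number of digits. The algorithms and their polynomial bounds depend on the set. Applying (3) to a complete function and using (2), we obtain the following.

\begin{corollary}\label{cor:main}
There are $k\in\mathbb N$ and a finite set $D\subset\Z^3$ such that the Hausdorff dimension of $K=K(\mathrm{diag}(2,3,4)^k,D)$ is $\sP_1$-complete. Every sofic set $X$, in every dimension, satisfies $\dimH X\leP\dimH K$. The following are equivalent.
\begin{enumerate}
\item $\dimH K$ is computable in polynomial time.
\item The Hausdorff dimension of every sofic set is computable in polynomial time.
\item $\sP_1\subset\FP$.
\end{enumerate}
\end{corollary}

Consequently, unless $\sP_1\subset\FP$, the number $\dimH K$ has no elementary closed formula. It cannot even be obtained from dimensions of planar sofic sets by algebraic operations, exponentials and logarithms. The equivalence shows that the complexity hypothesis cannot be dropped from the lower bound. In section \ref{sec:examples} we give a strongly separated example in $\R^4$, and we show that equality of dimensions is undecidable in $\R^3$.

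The main work is the proof of Theorem \ref{thm:main} (3). The nested sums have positive terms and a finite memory, so there is no visible room in them for cancellation or for long-range constraints. We produce both from finite differences of the function $x^a$. In the inner sum, a finite difference of high order tests exactly whether two positions of a word are a prescribed distance apart. This folds the word into a two-dimensional array. In the outer sum, a second finite difference singles out the arrays which are computations of a Turing machine. All remaining terms add up to a quantity that is easy to calculate. The numbers of computations can then be read off from widely separated blocks of digits of the dimension. The argument uses both exponents, which is why it needs three eigenvalues. For (1) and (2), we show that the nested sums converge exponentially fast after a finite-to-one change of the factors (Theorem \ref{thm:exp}).

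We would like to credit the ideas taken from elsewhere. The change of factors rests on Yoo's decomposition theorem \cite{Yoo}. The coupling in subsection \ref{sec:exp} follows the pattern of \cite{BFG,HMS}; a related regularity theorem for one factor of a Gibbs state is in \cite{Piraino}. The rounding in subsection \ref{sec:planar} is familiar from approximate counting \cite{SVV}. We also use the Cook--Levin tableau and the usual parity trick of secret sharing. The model for Corollary \ref{cor:main} is the theorem of Friedman and Ko relating $\sP_1$ to integrals of polynomial-time functions \cite{Ko}. Computations have been embedded in other dynamical invariants, for instance by Hochman--Meyerovitch \cite{HM} in entropies of multidimensional shifts and by Jolivet--Kari \cite{JK} in the topology of graph-directed self-affine sets.

\section{Weighted topological entropy}

A \textbf{chain} is a sequence $X_1\to X_2\to\dots\to X_r$ of subshifts over finite alphabets $\mathscr A_1,\dots,\mathscr A_r$ and one-block factor maps. We add an alphabet $\mathscr A_{r+1}$ with a single letter. A word in the alphabet $\mathscr A_i$ is a word \textbf{of level $i$}. It lies \textbf{over} its images at the levels $j\geq i$. A word of level $1$ is \textbf{allowed} if it occurs in $X_1$.

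Let $\ba=(a_1,\dots,a_{r-1})\in(0,1]^{r-1}$ and $a_0=1$. Let $W_1$ be the indicator function of the allowed words. For $1\le i\le r$ and a word $u$ of level $i+1$, put
\begin{equation}\label{eq:W}
W_{i+1}(u)=\sum_{v\text{ of level }i\text{ over }u}W_i(v)^{a_{i-1}}.
\end{equation}
The empty word has weight $1$. Let $Z_N$ be the value of $W_{r+1}$ on the word of length $N$. For subshifts, the optimal covers in the definition of \cite{A1} are the covers by cylinders. The weighted topological entropy is therefore
\[ h^{\ba}=\lim_{N\to\infty}\frac1N\log Z_N . \]
It depends only on the words, so the subshifts may be one-sided or two-sided. We use two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{A1}.)} Put $w_1=a_1\cdots a_{r-1}$ and $w_i=(1-a_{i-1})a_i\cdots a_{r-1}$ for $2\leq i\leq r$. Then
\[ h^{\ba}=\sup_\mu\sum_{i=1}^r w_i\,h(\mu_i), \]
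where $\mu$ ranges over the invariant probability measures on $X_1$, and $h(\mu_i)$ is the entropy of the image of $\mu$ on $X_i$.
\item \textup{(\cite{KP1}; see \cite[Lemma 2.5]{ZFeng} for this form.)} Let $S\subset D_A^{\mathbb N}$ be a subshift. Let $X_i$ be its projection to the coordinates whose eigenvalue is at most $m_{r-i+1}$, and let $a_i=\log m_{r-i}/\log m_{r-i+1}$. Then $\dimH R(S)=h^{\ba}/\log m_1$.
\end{enumerate}
\end{theorem}

Since entropy is affine under ergodic decomposition, ergodic measures suffice in (1).

\begin{definition}
A word $q$ of level $i$ is \textbf{splicing} if some allowed word lies over it and the following holds. For any two allowed words $\xi,\xi'$ over $q$, there is an allowed word over $q$ with the first letter of $\xi$ and the last letter of $\xi'$. A chain is \textbf{good} if $X_1$ is a mixing one-step shift of finite type and there is a splicing word at each of the levels $2,\dots,r$.
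\end{definition}

By mixing, a good chain also has a splicing word at level $r+1$. The upper bounds will follow from the next theorem.

\begin{theorem}\label{thm:exp}
For a good chain there are $C>0$ and $0<\theta<1$ such that, for all $N$,
\[ \Big|\log\frac{Z_{N+1}}{Z_N}-h^{\ba}\Big|\leq C\theta^N . \]
\end{theorem}

\section{Preparation}

\subsection{Basic properties and tools}

The first lemma is standard; compare \cite{HLR}.

\begin{lemma}\label{lem:sofic}
For each $k$ and $D$, there is a sofic set for $A$ with the same Hausdorff dimension as $K(A^k,D)$.
\end{lemma}

\begin{proof}
Put $M=A^k$, and let $e_n\in D_M$ and $e_n'\in D$. The sum $\sum_n M^{-n}(e'_n-e_n)$ lies in $\Z^d$ if and only if the recursion $c_n=Mc_{n-1}+e_n-e'_n$ has a bounded solution in $\Z^d$. In that case $c_n=\sum_{t>n}M^{n-t}(e'_t-e_t)$, which lies in a ball depending only on $M$ and $D$. Take the integer points of this ball as vertices, with an edge labelled $e$ from $c$ to $Mc+e-e'$. This presents $X=K(M,D)\bmod\Z^d$ as a sofic set for $M$. Subdividing each edge into $k$ edges presents $X\cup AX\cup\dots\cup A^{k-1}X$ as a sofic set for $A$.
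\end{proof}

We write $F\asymp G$ if $c^{-1}G\leq F\leq cG$ for a constant $c$. The first and last letters of a word $\xi$ are denoted by $\xi^-$ and $\xi^+$.

\begin{lemma}\label{lem:boundary}
Suppose that $X_1$ is a one-step shift of finite type. Fix a level $i$ and $0<a\leq1$. There are non-negative functions $\ell$ and $\rho$ such that, for all words $x,y,x'$ of level $i$ with $y$ non-empty,
\[ W_i(xyx')^a\asymp\sum_{\xi\text{ allowed, over }y}\ell(x,\xi^-)\,\rho(\xi^+,x'). \]
The constant depends on $y$ only through its length, and is independent of $x$ and $x'$.
\end{lemma}

\begin{proof}
For a set $\Omega$ of allowed words, define $W_i(\,\cdot\,;\Omega)$ by \eqref{eq:W}, starting from the indicator function of $\Omega$. By induction and the inequality $(s+t)^{a_j}\leq s^{a_j}+t^{a_j}$, this quantity is monotone and subadditive in $\Omega$. It is also multiplicative when $\Omega$ is the set of all concatenations of words from two sets of words of fixed lengths.

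Let $\Omega_\xi$ consist of the allowed words of length $|xyx'|$ which read $\xi$ at the position of $y$. Then $W_i(xyx')$ lies between the maximum and the sum of the numbers $W_i(xyx';\Omega_\xi)$, where $\xi$ lies over $y$. Since $X_1$ is one-step, $\Omega_\xi$ is a concatenation of three sets. The first depends on $\xi$ only through $\xi^-$, the second is $\{\xi\}$, and the third depends on $\xi$ only through $\xi^+$. Hence $W_i(xyx';\Omega_\xi)^a$ has the form $\ell(x,\xi^-)\rho(\xi^+,x')$. The number of words $\xi$ is bounded in terms of $|y|$.
\end{proof}

The following lemma of calculus will be used twice. For a vector $\varepsilon$ of bits, $|\varepsilon|$ denotes the number of ones.

\begin{lemma}\label{lem:diff}
Let $0<a<1$ and $k\geq1$, and let $h_1,\dots,h_k$ be non-zero real numbers. Suppose that $x+\sum_i\varepsilon_ih_i\in[1,Y]$ for all $\varepsilon\in\{0,1\}^k$. Then
\[ -\frac1{h_1\cdots h_k}\sum_{\varepsilon\in\{0,1\}^k}(-1)^{|\varepsilon|}\Big(x+\sum_i\varepsilon_ih_i\Big)^a\;\geq\; a(1-a)\,Y^{-k}. \]
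\end{lemma}

\begin{proof}
Apply the fundamental theorem of calculus in each variable. The left-hand side becomes
\[ a(1-a)(2-a)\cdots(k-1-a)\int_{[0,1]^k}\Big(x+\sum_it_ih_i\Big)^{a-k}dt, \]
where the constant is $a$ if $k=1$.
\end{proof}

\subsection{Finite-to-one extension of a chain}

Let $\pi:X\to Y$ be a factor map from a two-sided irreducible shift of finite type onto a sofic shift. Allahbakhshi--Quas \cite{AQ} attached to it a conjugacy invariant, the class degree. We need only two facts about it.
\begin{itemize}
\item Suppose that $X$ is one-step, $\pi$ is one-block, and the class degree is one. Then there are a word $q$ of $Y$, a position and a letter with the following property. Every preimage of $q$ can be changed, keeping its first and last letters, into a preimage with that letter at that position \cite{AQ}. In particular, $q$ is splicing.
\item Every such $\pi$ is a composition $X\to Y'\to Y$, where $Y'$ is sofic, the first map has class degree one, and the second is finite-to-one \cite{Yoo}.
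\end{itemize}
Recall also that finite-to-one factor maps preserve the entropy of invariant measures.

\begin{proposition}\label{prop:good}
Let $X$ be a sofic set for $A$, and let $\ba$ be as in Theorem \ref{thm:known} \textup{(2)}. There are $p\in\mathbb N$ and finitely many good chains of length $r$ such that $p\log m_1\cdot\dimH X$ is the largest of their entropies $h^{\ba}$.
\end{proposition}

\begin{proof}
Present $X=R(S)$ by a right-resolving graph, so that the labelling of infinite paths is finite-to-one. Replace $A$ by $A^p$ and the edges by paths of length $p$. This changes neither $X$ nor $\ba$. For a suitable $p$, all irreducible components of the graph become primitive. Every ergodic measure on $S$ lifts to an ergodic measure on the paths in one component. By Theorem \ref{thm:known}, it suffices to treat a two-sided chain $X_1\to\dots\to X_r$ in which $X_1$ is a mixing shift of finite type. Let $\phi_i:X_1\to X_i$ be its factor maps.

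We construct maps $\phi_i':X_1\to X_i'$ by backward induction. For $i=r$, apply Yoo's theorem to $\phi_r$. For $2\leq i<r$, apply it to the map $(\phi_i,\phi'_{i+1})$ onto its image in $X_i\times X'_{i+1}$. This image is finite-to-one over $X_i$, because $X'_{i+1}$ is finite-to-one over $X_{i+1}$. We obtain a sequence $X_1\to X_2'\to\dots\to X_r'$ in which each $\phi'_i$ has class degree one and each $X'_i$ is finite-to-one over $X_i$.

Replace $X'_i$ by the image of $(\phi'_i,\dots,\phi'_r)$, which is conjugate to it, and pass to a higher block presentation of $X_1$. All maps are now one-block and $X_1$ is one-step, so the chain is good. By Theorem \ref{thm:known} (1), its weighted entropy has not changed.
\end{proof}

\subsection{Counting and tableaux}

For an oracle $O$, the class $\GapP^O$ consists of the differences of two functions in $\sP^O$. The polynomial hierarchy is denoted by $\PH$. We use the following results.
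\begin{enumerate}
\item[(C1)] $\GapP^O$ contains the integer-valued functions in $\FP^O$. It is closed under uniform sums of exponentially many terms and uniform products of polynomially many terms \cite{FFK}.
\item[(C2)] If $O\in\PH$, each function in $\sP^O$ can be approximated within a factor of $2$ by a function in $\FP^{\PH}$ \cite{Stockmeyer}.
\item[(C3)] If $O\in\PH$, each function in $\sP^O$ can be calculated in polynomial time with a single query to a function in $\sP$ \cite{TW}.
\end{enumerate}
On the input $1^n$, the query in (C3) is a polynomial-time function of $1^n$. Its answer is therefore a $\sP_1$ function of $n$. Finitely many functions in $\sP_1$ can be interleaved into one. Hence
\begin{equation}\label{eq:tally}
G\in\GapP^O,\ O\in\PH\quad\Longrightarrow\quad \big(n\mapsto G(1^n)\big)\leP f\ \text{ for some } f\in\sP_1.
\end{equation}

A \textbf{tableau system} $(\Sigma,\mathscr L,E)$ consists of the following data. The set $\Sigma$ is a finite alphabet, some of whose letters are \textbf{flagged}. The set $\mathscr L$ is a regular language, each of whose words has a flagged letter before its last position. Finally, $E\subset\Sigma\times\Sigma$. The \textbf{width} $L$ of a word $\tau=\tau_1\cdots\tau_n\in\mathscr L$ is the position of its first flagged letter, so $1\leq L<n$. The word is \textbf{valid} if
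\[ (\tau_{j-L},\tau_j)\in E\qquad\text{for all }L<j\leq n. \]
Let $V(n,L)$ be the number of valid words of length $n$ and width $L$.

Consider a nondeterministic one-tape machine started on a blank tape of $L$ cells with marked ends. Halting configurations are repeated forever. Let $\mathrm{acc}(L)$ be the number of computations of $L^2-1$ steps which end in an accepting state.

\begin{lemma}\label{lem:tableau}
From the machine one can construct a tableau system with $V(n,L)=\mathrm{acc}(L)$ if $L\geq2$ and $n=L(L^2-1)$, and $V(n,L)=0$ otherwise.
\end{lemma}

\begin{proof}
Write a configuration as a word of length $L$ recording the tape, the head, the state and the last nondeterministic choice. Add two pebbles as a clock. Their positions form an element of $\{1,\dots,L\}^2$, which advances lexicographically by one at each step. The pairs of consecutive configurations, written one above the other, form a regular language. Call such a pair a row, and flag its last letter.

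Let $\mathscr L$ consist of the concatenations of at least two rows satisfying two conditions. The upper word of the first row is initial, with clock $(1,1)$. The lower word of the last row is accepting, with both pebbles on the last cell. Let $(\sigma,\sigma')\in E$ if the flags of $\sigma$ and $\sigma'$ agree and the lower entry of $\sigma$ equals the upper entry of $\sigma'$. In a valid word all rows have length $L$, and the lower word of each row is the upper word of the next. The clock forces the number of rows to be $L^2-1$.
\end{proof}

\section{Proof of the upper bounds}

\subsection{Exponential convergence}\label{sec:exp}

Fix a good chain. Theorem \ref{thm:exp} follows from the next claim.

\begin{claim}\label{claim:forget}
For each $1\leq i\leq r+1$, there are constants $C\geq1$, $0<\theta<1$ and a non-empty word $w$ of level $i$ with $W_i(w)>0$ for which the following holds. If $u$ contains $j\geq1$ disjoint copies of $w$, then for all words $s,s',t,t'$ of level $i$,
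\begin{equation}\label{eq:cross}
W_i(sut)\,W_i(s'ut')\leq(1+C\theta^j)\,W_i(sut')\,W_i(s'ut).
\end{equation}
\end{claim}

Indeed, take $i=r+1$ and let each of $s,s',t,t'$ be empty or a single letter. We find that $\log(Z_{N+2}Z_N/Z_{N+1}^2)$ is exponentially small in $N$. Thus $\log(Z_{N+1}/Z_N)$ converges exponentially fast. Its limit equals that of its averages, which is $h^{\ba}$.

\begin{proof}[Proof of Claim \ref{claim:forget}]
For $i=1$, any allowed letter serves as $w$, since $X_1$ is one-step. Assume the claim at level $i$, with $w$, $C$ and $\theta$. The function $U=W_i^{a_{i-1}}$ also satisfies \eqref{eq:cross}. Below, $c$ and $C_1,C_2,\dots$ are positive constants depending only on the chain and $\ba$.

\smallskip
\emph{Step 1: the new word.} Let $q$ be a splicing word of level $i+1$. Let $P$ and $P'$ be the sets of first and last letters of the allowed words over $q$. By irreducibility, there is an allowed word $\xi_1\xi_2\xi_3$ such that $\xi_1$ and $\xi_3$ lie over $q$ and $\xi_2$ contains a word over $w$. Let $\eta$ and $z$ be the images of $\xi_2$ at levels $i$ and $i+1$. We will prove the claim at level $i+1$ with the word $w'=qzq$.

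Apply Lemma \ref{lem:boundary} with $a=a_{i-1}$, and put $\ell(x)=\sum_{p\in P}\ell(x,p)$ and $\rho(x')=\sum_{p'\in P'}\rho(p',x')$. Each pair in $P\times P'$ is joined by an allowed word over $q$. Therefore
\begin{equation}\label{eq:rankone}
\sum_{y\text{ over }q}U(xyx')\asymp\ell(x)\rho(x').
\end{equation}
Every allowed word over $w'$ starts in $P$ and ends in $P'$. Conversely, by splicing at both ends, each pair in $P\times P'$ is joined by an allowed word over $w'$ with middle part $\xi_2$. Therefore
\begin{equation}\label{eq:doeblin}
\sum_{\substack{y\text{ over }w'\\ \text{with middle part }\eta}}U(xyx')\;\geq\; c\sum_{y\text{ over }w'}U(xyx').
\end{equation}

\smallskip
\emph{Step 2: transition probabilities.} Let $s,s',u$ have level $i+1$, and suppose that $u$ contains $j\ge1$ disjoint copies of $w'$. Cut $u$ just after the initial $q$ of each copy, and write $u=u_0u_1\cdots u_j$. Then $u_0,\dots,u_{j-1}$ end with $q$, and $u_1,\dots,u_j$ begin with $zq$. For a word $v$ of level $i$ and $0\leq k\leq j$, define
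\[ G_k(v)=\sum_{x\text{ over }su_0\cdots u_k}U(xv). \]
Define $G'_k$ in the same way with $s'$ in place of $s$. By \eqref{eq:rankone}, we have $G_0\asymp\alpha\rho$ and $G_0'\asymp\alpha'\rho$ for some numbers $\alpha,\alpha'\geq0$. If either number is zero, the left-hand side of the desired inequality vanishes. So assume that both are positive.

We have $G_k(v)=\sum_{y\text{ over }u_k}G_{k-1}(yv)$, and similarly for $G'_k$. Thus $G_k$ and $G'_k$ have the same support $\mathscr F_k$. On this set put
\[ \varphi_k=\frac{\alpha\,G'_k}{\alpha'\,G_k},\qquad g_k(y\mid v)=\frac{G_{k-1}(yv)}{G_k(v)}\quad(k\geq1,\ y\text{ over }u_k). \]
Then $g_k(\,\cdot\mid v)$ is a probability vector, and
\begin{equation}\label{eq:markov}
\varphi_k(v)=\sum_yg_k(y\mid v)\,\varphi_{k-1}(yv),\qquad C_1^{-1}\leq\varphi_k\leq C_1.
\end{equation}
By \eqref{eq:doeblin}, the words $y$ beginning with $\eta$ have total probability at least $c$.

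Let $\nu(v,v')$ be the largest number of disjoint copies of $w$ in a common prefix of $v$ and $v'$. Suppose that $\nu=\nu(v,v')\geq1$. Apply \eqref{eq:cross} to $U$, with this prefix as the middle word, and sum over the words to its left. This gives
\begin{equation}\label{eq:holder}
g_k(y\mid v)\leq(1+C\theta^\nu)\,g_k(y\mid v'),\qquad \varphi_0(v)\leq(1+C\theta^\nu)\,\varphi_0(v'),
\end{equation}
for $v,v'$ in $\mathscr F_k$ and $\mathscr F_0$, respectively.

\smallskip
\emph{Step 3: coupling.} Given $v,v'\in\mathscr F_k$, choose $y$ and $y'$ with laws $g_k(\,\cdot\mid v)$ and $g_k(\,\cdot\mid v')$. Choose them independently if $\nu=0$, and by a maximal coupling if $\nu\geq1$. Write $\nu'=\nu(yv,y'v')$ and $c_1=\min\{c^2,c/(1+C)\}$.

If $\nu\geq1$, then \eqref{eq:holder} shows that $y\neq y'$ with probability at most $C\theta^\nu$. It also shows that, with probability at least $c_1$, the two words are equal and begin with $\eta$. If $\nu=0$, both begin with $\eta$ with probability at least $c_1$. Since $\eta$ contains $w$, in every case
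\begin{equation}\label{eq:drift}
\mathbb P(\nu'<\nu)\leq C\theta^\nu,\qquad\mathbb P(\nu'\geq\nu+1)\geq c_1.
\end{equation}
Put $C_2=2C/(c_1(1-\theta))$ and $\delta(\nu)=\min\{1,C_2\theta^\nu\}$. If $\delta(\nu)<1$, then
\[ \mathbb E\,\delta(\nu')\leq C\theta^\nu+\delta(\nu)-c_1(1-\theta)\delta(\nu)=\big(1-\tfrac12c_1(1-\theta)\big)\delta(\nu). \]
If $\delta(\nu)=1$, then trivially $\mathbb E\,\delta(\nu')\leq\delta(\nu)$. Choose $J$ with $\delta(J)\leq1/2$. From any starting pair, \eqref{eq:drift} shows that $\nu\geq J$ after $J$ steps with probability at least $c_1^J$. Hence any $J$ consecutive steps multiply the expectation of $\delta$ by at most a constant $\theta_1<1$.

Start from $v,v'\in\mathscr F_j$ and perform the steps $k=j,j-1,\dots,1$. By \eqref{eq:markov} and \eqref{eq:holder}, the values of $\varphi_0$ at the final pair differ by at most $C_3\,\delta(\nu)$. By \eqref{eq:markov} again,
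\[ |\varphi_j(v)-\varphi_j(v')|\leq C_3\,\theta_1^{\lfloor j/J\rfloor}. \]
Since $\varphi_j\geq C_1^{-1}$, we obtain
\[ G_j(v)\,G'_j(v')\leq\big(1+C_1C_3\,\theta_1^{\lfloor j/J\rfloor}\big)\,G_j(v')\,G'_j(v). \]
This inequality is trivial if $v$ or $v'$ is outside $\mathscr F_j$. Summing over all $v$ over $t$ and all $v'$ over $t'$ proves the claim at level $i+1$.
\end{proof}

By Proposition \ref{prop:good} and Theorem \ref{thm:exp}, both upper bounds reduce to one task. For a fixed good chain, we must calculate $Z_N$ with relative error $O(2^{-N})$. Note that the exponents $a_i$ are computable in polynomial time, and that each non-zero value $W_i(v)$ lies between $1$ and $2^{O(|v|)}$.

\subsection{Proof of Theorem \ref{thm:main} (1)}\label{sec:planar}

If $r=1$, then $Z_N$ is the number of allowed words, which is found by matrix multiplication. Let $r=2$ and $a=a_1$. For $u=u_1\cdots u_N$ of level $2$, let $x_t(u)$ be the row vector which counts the allowed words over $u_1\cdots u_t$ according to their last letter. Then $x_t=x_{t-1}M_{u_t}$ with fixed zero--one matrices $M_{u_t}$, and
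\[ Z_N=\sum_u\|x_N(u)\|_1^{a}. \]

Set $y_1=x_1$. Obtain $y_t$ from $y_{t-1}M_{u_t}$ by rounding each non-zero entry up to a power of $1+1/(2N)$. By induction, $x_t\leq y_t\leq(1+1/(2N))^tx_t\leq2x_t$ in each coordinate. Each coordinate of $y_t$ has $O(N^2)$ possible values. The number of coordinates is fixed, so there are polynomially many possible vectors $y$. For each of them and each monomial $Q$ of degree at most $N$, consider the integer
\[ \sum_{u_1\cdots u_t\,:\;y_t=y}Q(x_t). \]
There are polynomially many of these integers, each with polynomially many digits. Those at time $t$ are explicit integer combinations of those at time $t-1$. Hence all of them can be calculated in polynomial time.

If $y_N=y\neq0$, then $\|x_N\|_1/\|y\|_1\in[1/2,1]$. Since $|\binom al|\leq1$, the polynomial
\[ \|y\|_1^a\sum_{l=0}^N\binom al\Big(\frac{\|x_N\|_1}{\|y\|_1}-1\Big)^l \]
approximates $\|x_N\|_1^a$ with relative error at most $2^{1-N}$. Its sum over the words with $y_N=y$ is a linear combination of the integers above. The coefficients can be evaluated to polynomially many digits in polynomial time. Summing over $y$ completes the proof. \qed

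\subsection{Proof of Theorem \ref{thm:main} (2)}

We first find the orders of magnitude of the weights. Whether $W_i(v)=0$ is decided by a finite automaton. We claim that there are a constant $K\geq1$ and integer-valued functions $c_i\in\FP^{\PH}$ such that
\begin{equation}\label{eq:size}
K^{-1}2^{c_i(v)}\leq W_i(v)\leq2^{c_i(v)}\qquad\text{whenever }W_i(v)\neq0.
\end{equation}
Take $c_1=0$. Given $c_i$, calculate a non-negative integer $c'(v)$ within $1$ of $a_{i-1}c_i(v)$. The sum of $2^{c'(v)}$, taken over the words $v$ over $u$ with $W_i(v)\neq0$, is a function of $u$ in $\sP^{\PH}$. It is within a constant factor of $W_{i+1}(u)$. Thus (C2) provides $c_{i+1}$, with a larger $K$.

Call a function $F$ on words \textbf{approximable} if there are $O\in\PH$, $G\in\GapP^O$ and a polynomial $e$ such that
\[ \big|F(v)-2^{-e(|v|+n)}G(v,1^n)\big|\leq2^{-n}\qquad\text{for all $v$ and $n\geq1$}. \]
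The function $W_1$ is approximable. Suppose that $W_i$ is approximable, and let $a=a_{i-1}$. Consider $v$ with $W_i(v)\neq0$, put $c=c_i(v)$, and let $\widehat W$ be the approximation of $W_i(v)$ with error $2^{-n}$. By \eqref{eq:size},
\[ \frac1{4K}\leq\frac{\widehat W}{2^{c+1}}\leq1,\qquad|\widehat W^a-W_i(v)^a|\leq2^{1-n}. \]
Expand $x^a$ about $2^{c+1}$. Since $c=O(|v|)$, truncation at a degree $O(|v|+n)$ gives an error at most $2^{-n}$ at $x=\widehat W$. Write the truncation in powers of $x$, and round its coefficients to dyadic rationals with polynomially many digits. This adds an error at most $2^{-n}$, and the rounded coefficients are in $\FP^{\PH}$. By (C1), the value of this polynomial at $\widehat W$ is a $\GapP^{O'}$ function divided by a prescribed power of $2$, for some $O'\in\PH$. We use the value $0$ when $W_i(v)=0$.

Hence $W_i^a$ is approximable. Increase $n$ by $O(|u|)$ and sum over the words $v$ over $u$. By (C1), $W_{i+1}$ is approximable. By induction, so is $W_{r+1}$. Now \eqref{eq:tally} shows that $Z_N$ can be calculated within $2^{-N}$ in polynomial time from a function in $\sP_1$. \qed

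\section{Proof of the lower bound}\label{sec:lower}

We prove Theorem \ref{thm:main} (3). Choose three coordinates with distinct eigenvalues, and let all digits vanish in the other coordinates. We may thus assume that $A=\mathrm{diag}(m_1,m_2,m_3)$. Put
\[ a=\frac{\log m_2}{\log m_3},\qquad b=\frac{\log m_1}{\log m_2}. \]
Both exponents lie in $(0,1)$, and they do not change when $A$ is replaced by a power.

\subsection{Self-affine sets which count paths}

Let $\U$ and $\V$ be finite alphabets. An \textbf{automaton} is a finite directed graph with edges labelled by $\U\times\V$ and two distinct vertices $\iota$ and $\omega$. For $u\in\U^n$ and $v\in\V^n$, let $p(u,v)$ be the number of paths from $\iota$ to $\omega$ with label $(u,v)$.

Let $B\geq4$ be any sufficiently large even number. After adding loops at a new isolated vertex, we may assume that each label is carried by exactly $B/2$ edges. Then $p(u,v)\leq B^n$. Define
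\begin{equation}\label{eq:lambda}
\lambda_n=\sum_{u\in\U^n}\Big(\sum_{v\in\V^n}\big(4B^n-p(u,v)\big)^a\Big)^b,\qquad\Lambda(t)=\sum_{n=0}^\infty\lambda_nt^{n+1}.
\end{equation}
With $\Theta=|\U|\,|\V|^bB^{ab}$, we have $\Theta^n\leq\lambda_n\leq4\Theta^n$. Thus the equation $\Lambda(z)=1$ has a unique positive solution $z$, and $\Theta z<1$.

\begin{lemma}\label{lem:realize}
For every sufficiently large $k$, one can construct a finite set $D\subset\Z^3$ such that
\[ \dimH K(A^k,D)=\frac{\log(1/z)}{k\log m_1}. \]
\end{lemma}

\begin{proof}
Identify $\U$ with $\{1,\dots,|\U|\}$ and $\V$ with $\{0,\dots,|\V|-1\}$. Add an edge from $\omega$ to $\iota$ with the new label $*=(0,0)$. Number the vertices by $1,\dots,q$, and number the edges by distinct elements of $\{0,\dots,H-1\}$, where $H>2q$. Let $e^-$ and $e^+$ be the initial and terminal vertices of an edge $e$. For a bit $\beta$, define the \emph{left part} and the \emph{right part}
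\[ y(e,\beta)=H^2e+(1-\beta)e^-,\qquad x(e,\beta)=He+\beta e^+. \]
Take $k$ with $m_1^k>|\U|$, $m_2^k\geq|\V|$ and $M:=m_3^k\geq H^3$. An ordinary edge $e$ with label $(u,v)$ contributes to $D$ the two digits
\[ \big(u,\;v,\;My(e,\beta)+x(e,\beta)\big),\qquad\beta\in\{0,1\}. \]
The added edge contributes four digits of the same form, with the bits in $y$ and $x$ chosen independently.

For a sequence of digits $(u_t,v_t,My_t+x_t)$, call $x_t+y_{t+1}$ the $t$-th \emph{junction}. It lies in $[0,H^3)$, and
\[ \sum_{t\geq1}M^{-t}(My_t+x_t)\equiv\sum_{t\geq1}M^{-t}(x_t+y_{t+1})\pmod1. \]
So $K(A^k,D)$ projects onto $R(S)$, where $S$ is the subshift of all sequences $(u_t,v_t,x_t+y_{t+1})_t$. Its factors $X_2$ and $X_3$ are the full shifts on $(\U\times\V)\cup\{*\}$ and $\U\cup\{0\}$.

Let $w$ be a word of length $N$ in $X_2$. Choose a right part $x_0$ of the added edge, then $N$ digits with labels $w$, and then a left part $y_{N+1}$ of the added edge. Let $g(w)$ be the number of distinct sequences $(x_t+y_{t+1})_{t=0}^N$ obtained in this way. Both $g(w)$ and $W_2(w)$ are within a factor $H^6$ of the number of sequences of inner junctions, those with $1\leq t<N$. We may therefore use $g$ in place of $W_2$ to calculate $h^{\ba}$. The two parts of the added edge are independent, so
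\begin{equation}\label{eq:mult}
g(w*w')=g(w)\,g(w').
\end{equation}

Suppose that $w=(u,v)$ has length $n$ and does not contain $*$. There are $4B^n$ choices of edges $e_1,\dots,e_n$ and bits $\beta_0,\dots,\beta_{n+1}$; here $e_0$ and $e_{n+1}$ are the added edge. The $t$-th junction determines $e_t$, $e_{t+1}$ and the number
\[ \beta_t\,e_t^++(1-\beta_{t+1})\,e_{t+1}^-. \]
This number determines $(\beta_t,\beta_{t+1})$, with one exception: the pairs $(0,0)$ and $(1,1)$ give the same value when $e_t^+=e_{t+1}^-$. Suppose that two different choices give the same junctions. They have the same edges. If their bits differ at one index, they differ at the adjacent indices as well, and hence everywhere. Thus one has all bits $0$, the other has all bits $1$, and $e_1\cdots e_n$ is a path from $\iota$ to $\omega$. Conversely, each such path gives exactly one coincidence. Therefore
\begin{equation}\label{eq:g}
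g(u,v)=4B^n-p(u,v).
\end{equation}

Let $Z'_N$ be the nested sum formed with $g$. Splitting words at the letters $*$ and using \eqref{eq:mult} and \eqref{eq:g}, we get
\[ \sum_{N\geq0}Z'_N\,t^{N+1}=\sum_{j\geq1}\Lambda(t)^j. \]
The radius of convergence of this series is $z$. Hence $h^{\ba}=\log(1/z)$, and Theorem \ref{thm:known} (2) applies.
\end{proof}

\subsection{Paths which count tableaux}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
From a tableau system $(\Sigma,\mathscr L,E)$ one can construct an automaton such that, for each admissible $B$,
\begin{equation}\label{eq:key}
\lambda_n=\lambda_n^0+\sum_{L=1}^{n-1}\kappa(n,L)\,V(n,L),
\end{equation}
where the numbers $\lambda^0_n$ and $\kappa(n,L)$ have the following properties.
\begin{enumerate}
\item They do not depend on $E$, and $0\leq\lambda^0_n\leq4\Theta^n$.
\item They can be calculated within $2^{-P}$ in time polynomial in $n+P$.
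\item $|\kappa(n,L)|\geq2^{-Cn^3}$ for a constant $C$, and $\kappa(n,L)<0$ when $n$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the automaton.} Let $\U=\Sigma\times\{0,1\}^2$, and write the letters of $u\in\U^n$ as $u_j=(\tau_j,\rho_j,\sigma_j)$. Call $u$ \emph{well formed} if $\tau\in\mathscr L$ and $\sum_{j>L}\rho_j$ is even, where $L$ is the width of $\tau$. For $i<j$, put
\[ \chi_{ij}=\begin{cases}\rho_j&\text{if }(\tau_i,\tau_j)\in E,\\ \sigma_j&\text{otherwise.}\end{cases} \]

Let $\V=\{0,1\}^3$ and $T=\{0,1,\dots,2n\}\setminus\{n\}$. We read a word $v\in\V^n$ as a set of marked positions together with a vector $\varepsilon\in\{0,1\}^T$. Its $t$-th letter consists of a mark bit, the bit $\varepsilon_{t-1}$ and the bit $\varepsilon_{n+t}$. For an integer $0\leq s\leq2n$, let
\[ Q(s,\varepsilon)=\sum_{h\in T}\big((1-\varepsilon_h)s+\varepsilon_hh\big). \]
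Suppose that
\begin{equation}\label{eq:cond}
u\text{ is well formed},\quad v\text{ has exactly two marks }i<j,\quad|\varepsilon|\equiv\chi_{ij}\pmod2.
\end{equation}
Then we set
\[ p(u,v)=Q(s,\varepsilon),\qquad\text{where }s=(j-i)+(n-L)\in[2,2n-2]. \]
In all other cases we set $p(u,v)=0$.

We check that $p$ counts the paths in an automaton. Condition \eqref{eq:cond} is regular. The contribution of a position $t$ to $Q$ is a sum of two of the numbers
\begin{gather*}
t-1=\#\{t'\mid t'<t\},\qquad n+t=\#\{t'\}+\#\{t'\mid t'\leq t\},\\
s=\#\{t'\mid i<t'\leq j\}+\#\{t'\mid t'>L\},
\end{gather*}
selected by the letter $v_t$. Here $t'$ ranges over the positions of the word. Thus $p$ is a finite sum of functions, each of which counts the pairs of positions $(t,t')$ with a regular property. Such a function counts the accepting paths of an automaton which guesses $t$ and $t'$ and tests the property deterministically. Take the disjoint union of these automata, and add a common source $\iota$ and a common sink $\omega$ by duplicating the first and last edges of the paths.

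\smallskip
\emph{Step 2: the inner sum.} Fix $n\geq2$, and put $\psi(x)=(4B^n-x)^a$. We have $0\leq Q\leq4n^2\leq B^n$, so all the values of $\psi$ below lie in $[(3B^n)^a,(4B^n)^a]$. Define
\[ G^\pm(s)=\sum_{\varepsilon\in\{0,1\}^T}(\pm1)^{|\varepsilon|}\,\psi(Q(s,\varepsilon)),\qquad\gamma=G^-(n). \]
If $s\in T$, then $Q(s,\varepsilon)$ does not depend on the bit $\varepsilon_s$, and so $G^-(s)=0$. For $s=n$ we apply Lemma \ref{lem:diff} with the $2n$ increments $n-h$, $h\in T$. Their product is $(-1)^n(n!)^2$. This gives
\begin{equation}\label{eq:gamma}
|\gamma|\geq a(1-a)(4B^n)^{-2n},\qquad\gamma<0\text{ if $n$ is even}.
\end{equation}

Let $u$ be well formed, of width $L$. For fixed marks $i<j$, the sum of $\psi(Q(s,\varepsilon))$ over the vectors with $|\varepsilon|\equiv\chi_{ij}$ equals
\[ \tfrac12G^+(s)+\tfrac12(-1)^{\chi_{ij}}G^-(s). \]
The second term vanishes unless $s=n$, that is, unless $j-i=L$. Put $l=n-L$, and let $\nu(u)$ be the number of ones in the vector
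\[ \chi(u)=(\chi_{j-L,\,j})_{L<j\leq n}\in\{0,1\}^l. \]
We obtain
\begin{equation}\label{eq:inner}
\sum_{v\in\V^n}\psi(p(u,v))=\alpha-\gamma\,\nu(u),
\end{equation}
where
\[ \alpha=\Big(8^n-\binom n2\,2^{2n-1}\Big)\psi(0)+\frac12\sum_{i<j}G^+(j-i+l)+\frac{l\gamma}2 . \]
The number $\alpha$ depends on $u$ only through $n$ and $L$. This calculation is valid for an arbitrary family of bits $\chi_{ij}$. Hence, for every $0\leq\nu\leq l$, the number $\alpha-\gamma\nu$ is a sum of $8^n$ values of $\psi$. In particular,
\begin{equation}\label{eq:range}
1\leq\alpha-\gamma\nu\leq8^n(4B^n)^a.
\end{equation}
If $u$ is not well formed, the inner sum equals $8^n\psi(0)$.

\smallskip
\emph{Step 3: the outer sum.} Fix $\tau\in\mathscr L$ of length $n$ and width $L$. Choose $(\rho,\sigma)$ uniformly among the $2^{2n-1}$ pairs for which $u$ is well formed.

Suppose that $\tau$ is not valid. Then $\chi(u)$ consists of a proper subfamily of the bits $(\rho_j)_{j>L}$, together with some of the bits $\sigma_j$. Any proper subfamily of the coordinates of a uniform vector of even weight is uniform. Hence $\chi(u)$ is uniform on $\{0,1\}^l$.

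Suppose that $\tau$ is valid. Then $\chi(u)=(\rho_j)_{j>L}$, so each vector of weight $\nu$ has probability $2^{-l}(1+(-1)^\nu)$.

Accordingly, define
\[ \kappa^\pm(n,L)=2^{2n-1-l}\sum_{\nu=0}^l(\pm1)^\nu\binom l\nu(\alpha-\gamma\nu)^b . \]
By \eqref{eq:inner}, the word $\tau$ contributes $\kappa^+(n,L)$ to $\lambda_n$ if it is not valid, and $\kappa^+(n,L)+\kappa^-(n,L)$ if it is valid. Let $I(n,L)$ be the number of all words in $\mathscr L$ of length $n$ and width $L$. Then \eqref{eq:key} holds with $\kappa=\kappa^-$ and
\[ \lambda^0_n=\Big(|\U|^n-2^{2n-1}\sum_LI(n,L)\Big)\big(8^n\psi(0)\big)^b+\sum_LI(n,L)\,\kappa^+(n,L). \]
For $n\leq1$ no word is well formed, and we put $\lambda^0_n=\lambda_n$.

\smallskip
\emph{Step 4: the three properties.} The relation $E$ does not occur in these formulas, and the bound in (1) follows from \eqref{eq:range}.

For (2), the integer $I(n,L)$ is calculated from a deterministic automaton for $\mathscr L$. The coefficient of $\psi(x)$ in $G^\pm(s)$ is the coefficient of $X^x$ in
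\[ \prod_{h\in T}(X^s\pm X^h), \]
a polynomial of degree at most $4n^2$. Thus every quantity above is obtained by polynomially many arithmetic operations on numbers of size $2^{O(n)}$, and by raising numbers which are at least $1$ to the powers $a$ and $b$. Polynomially many digits of working precision suffice.

For (3), apply Lemma \ref{lem:diff} with the exponent $b$ and $l$ increments equal to $-\gamma$. By \eqref{eq:range},
\[ -\frac{\kappa(n,L)}{(-\gamma)^l}\geq b(1-b)\big(8^n(4B^n)^a\big)^{-l}. \]
Since $l<n$, both assertions follow from \eqref{eq:gamma}.
\end{proof}

\subsection{Reading the digits}

Let $f\in\sP_1$. Choose a polynomial $e$ with $f(i)<2^{e(N)}$ for all $i\leq N$, and put
\[ F(N)=\sum_{i=1}^Nf(i)\,2^{(i-1)e(N)}. \]
Then $F\in\sP_1$: a machine guesses $i$, guesses $(i-1)e(N)$ further bits, and runs the machine for $f$. The integer $F(N)$ displays $f(1),\dots,f(N)$ in its binary expansion. Choose an integer $c$ such that $F(N)$ is counted by a one-tape machine running for at most $N^c$ steps when $N\geq2$. Define
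\[ N_j=2^{4^j},\qquad L_j=N_j^{c+1},\qquad n_j=L_j(L_j^2-1). \]
Since $L_{j+1}=L_j^4$, we have $n_{j+1}/n_j^3\to\infty$.

Consider the following machine on a blank tape of length $L$. It finds $L$ in binary by carrying a counter along the tape. It rejects unless $L=L_j$ for some $j\geq j_0$. Otherwise it writes $1^{N_j}$ and runs the machine for $F$. This takes $O(L\log L)$ steps and fits on the tape if $j_0$ is large. We choose $j_0$ so that it also finishes within $L^2-1$ steps. Lemma \ref{lem:tableau} gives a tableau system with
\[ V(n_j,L_j)=F(N_j)\qquad(j\geq j_0), \]
and with $V(n,L)=0$ for all other pairs.

Apply Proposition \ref{prop:key} and Lemma \ref{lem:realize}. The dimension of the resulting set is $\log(1/z)/(k\log m_1)$. This number and $z$ are computable from each other in polynomial time. Writing $\kappa_j=\kappa(n_j,L_j)$, we have
\begin{equation}\label{eq:master}
\sum_{n\geq0}\lambda^0_nz^{n+1}+\sum_{j\geq j_0}\kappa_j\,F(N_j)\,z^{n_j+1}=1.
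\end{equation}
It remains to show that $z$ is equivalent to $f$.

\smallskip
\emph{Proof of $z\leP f$.} Fix a rational number $t_0$ with $z<t_0<1/\Theta$. On $[0,t_0]$, the first $O(P)$ terms of $\Lambda$ determine it within $2^{-P}$. By \eqref{eq:key}, these terms can be calculated from $f$ in time polynomial in $P$. Since $\Lambda'\geq1$ on this interval, bisection finds $P$ digits of $z$ in polynomial time.

\smallskip
\emph{Proof of $f\leP z$.} Both $\lambda_n$ and $\lambda_n^0$ lie in $[0,4\Theta^n]$, and $\Theta z<1$. Therefore
\[ \Big|\sum_{i>j}\kappa_i\,F(N_i)\,z^{n_i+1}\Big|=O\big((\Theta z)^{n_{j+1}}\big). \]
On the other hand, Proposition \ref{prop:key} (3) gives $|\kappa_j|z^{n_j+1}\geq2^{-C'n_j^3}$ for a constant $C'$. As $n_{j+1}/n_j^3\to\infty$, equation \eqref{eq:master} shows that for all large $j$,
\[ \Bigg|\,F(N_j)-\frac{1-\sum_{n\geq0}\lambda^0_nz^{n+1}-\sum_{j_0\leq i<j}\kappa_iF(N_i)z^{n_i+1}}{\kappa_jz^{n_j+1}}\,\Bigg|<\frac14. \]
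Suppose that the integers $F(N_i)$ with $i<j$ are known. To evaluate the fraction within $1/4$, it suffices to use $O(n_j^3)$ terms of the series and polynomially many digits of $z$ and of the coefficients. By Proposition \ref{prop:key} (2), this takes time polynomial in $n_j$. Rounding gives the integer $F(N_j)$ exactly.

We store the finitely many initial values in the algorithm and calculate the others successively. To find $f(i)$, stop at the first $j\geq j_0$ with $N_j\geq i$. Then $N_j\leq\max\{i^4,N_{j_0}\}$, so the total time is polynomial in $i$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Examples: strong separation and equality of dimensions}\label{sec:examples}

\subsection{A strongly separated set}

The sets in Lemma \ref{lem:realize} have overlaps in the third coordinate. One more dimension removes them without making the calculation easier.

\begin{proposition}
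Let $A=\mathrm{diag}(m_1,m_2,m_3,m_4)$ with $2\leq m_1<m_2<m_3<m_4$. For every $f\in\sP_1$, there are $k$ and a finite set $D'\subset\Z^4$ such that $K(A^k,D')$ satisfies the strong separation condition and its Hausdorff dimension is equivalent to $f$.
\end{proposition}

\begin{proof}
Take the digit set $D$ from section \ref{sec:lower}. Its cardinality does not depend on $k$, so we may assume that $m_4^k\geq2|D|$. Form $D'$ by giving the elements of $D$ the distinct fourth coordinates $0,2,\dots,2|D|-2$. The pieces of $K(A^k,D')$ then have disjoint projections to the fourth axis.

The chain acquires a new innermost level, which records the digits of $D$. Its exponent is $c=\log m_3/\log m_4$. In the proof of Lemma \ref{lem:realize}, each sequence of junctions must now be counted with the $c$-th power of the number of choices producing it. Changing the two outer junctions still costs only a bounded factor, and \eqref{eq:mult} still holds. For a word without $*$, exactly $p(u,v)$ sequences arise twice, and the others arise once. So \eqref{eq:g} becomes
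\[ g(u,v)=\big(4B^n-2p(u,v)\big)+2^c\,p(u,v)=4B^n-\vartheta\,p(u,v),\qquad\vartheta=2-2^c\in(0,1). \]
The number $\vartheta$ is computable in polynomial time. We repeat section \ref{sec:lower} with $\psi(x)=(4B^n-\vartheta x)^a$. The only change in the estimates is a factor $\vartheta^{2n}$ in \eqref{eq:gamma}, which is absorbed by the constant in Proposition \ref{prop:key} (3).
\end{proof}

\subsection{Equality of dimensions}

The last consequence needs no hypothesis from complexity theory.

\begin{proposition}
Let $A=\mathrm{diag}(2,3,4)$. There is no algorithm which decides, given $k$ and finite sets $D,D'\subset\Z^3$, whether $\dimH K(A^k,D)=\dimH K(A^k,D')$.
\end{proposition}

\begin{proof}
Given a deterministic Turing machine, run it on a blank tape of length $L$. Accept if it halts, and reject if it tries to leave the tape. The tableau system $(\Sigma,\mathscr L,E)$ from Lemma \ref{lem:tableau} has a valid word if and only if the machine halts. The system $(\Sigma,\mathscr L,\varnothing)$ has no valid word.

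Apply Proposition \ref{prop:key} and Lemma \ref{lem:realize} to both systems, with the same $B$ and $k$. All these constructions are effective, and the numbers $\lambda_n^0$ are the same for the two systems. Every valid word has even length $L(L^2-1)$, so every non-zero term $\kappa(n,L)V(n,L)$ is negative. Hence the two roots of $\Lambda(z)=1$ coincide if and only if there is no valid word. The two dimensions are therefore equal if and only if the machine does not halt.
\end{proof}

\end{document}
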